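\documentclass{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\Y}{\mathcal Y}
\newcommand{\R}{\mathcal R}
\newcommand{\Rb}{\overline{\mathcal R}}
\newcommand{\bS}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CO}{\mathcal{CO}}

\title{The global Fukaya category and the closed-open map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a monotone symplectic manifold $M$, Savelyev constructed a map from $BHam(M)$ to the space of $\infty$-categories, classifying the family of Fukaya categories. We extend this map to $BSymp(M)$. We also construct it beyond the monotone case: for $Ham(M)$ whenever spheres of positive area have non-negative Chern number, and for compact groups acting on Fano manifolds with any Kähler form. In all these cases we compute the map on homotopy groups. It is the Seidel--Savelyev homomorphism followed by the closed-open map. As an application we prove Savelyev's quantum Novikov conjecture, which is posed over $\Q$. Over a field of odd characteristic $p$, we show that it holds if and only if $p$ is a regular prime and $2$ has even order modulo $p$.
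\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A fibration whose fibre is a closed symplectic manifold $(M,\omega)$ has Floer theoretic invariants of two kinds. Counting holomorphic sections over spheres gives the Seidel representation \cite{Se1}, and its extension by Savelyev to the homology of $\Omega Ham(M)$ \cite{Sa3}. Counting holomorphic polygons organizes the Fukaya categories of the fibres into a family over the base. For monotone $M$ and rational coefficients, Savelyev \cite[Theorem 1.1]{Sa1} constructed this family and its classifying map
\[
BHam(M)\to(\bS,NFuk(M)).
\]
Here $N$ is the $A_\infty$ nerve, and the target is the component of $NFuk(M)$ in the space $\bS$ of $\infty$-categories. This proves a form of Teleman's conjecture that Hamiltonian actions induce topological actions on Fukaya categories \cite[Conjecture 2.9]{Te}.

Two problems are left open in \cite{Sa1}. One is to identify the induced map on homotopy groups with the invariants of the first kind \cite[Remarks 1.7, 1.8]{Sa1}. The other is the ``quantum Novikov conjecture'' \cite[Question 1.3]{Sa1}. We construct the classifying map under weaker hypotheses, and solve both problems.

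\subsection{The classifying map}

Let $k$ be any field, and $\Lambda$ the Novikov field over $k$, with variable $T$. For $\Bbbk=k$ or $\Lambda$, let $\bS_\Bbbk$ be the classifying space of $\Z/2$-graded $A_\infty$ categories over $\Bbbk$ and their quasi-equivalences. The nerve induces $N:\bS_\Bbbk\to\bS$. Following Toën \cite{To}, there are homomorphisms
\[
\tau:\pi_2(\bS_\Bbbk,A)\to HH^0(A)^\times,\qquad
\tau:\pi_n(\bS_\Bbbk,A)\to HH^{2-n}(A)\quad(n\ge3),
\]
whose definition is recalled in Section \ref{sec:not}.

\begin{definition}
Let $\G$ be either $Ham(M)$ or a compact connected Lie group with a Hamiltonian action on $M$. The action is \emph{non-negative} if there is a non-empty, open, contractible, $\G$-invariant set $\U$ of compatible almost complex structures such that, for $J\in\U$, every $J$-holomorphic sphere has non-negative Chern number.
\end{definition}

There are two main classes of examples.
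\begin{itemize}
\item $\G=Ham(M)$, and every spherical class of positive area has $c_1\geq0$. Then $\U$ consists of all compatible structures. This includes Calabi--Yau manifolds.
\item $M$ is Fano, $\omega$ is an \emph{arbitrary} Kähler form, and $\G$ is a compact connected group of holomorphic isometries. Then $\U$ is a small $C^0$ ball about the complex structure, since a Kähler form in the class $c_1$ tames every structure in such a ball. This includes all coadjoint orbits of compact groups, and toric Fano manifolds with any toric Kähler form.
\end{itemize}

Write $\Psi$ for the Seidel--Savelyev homomorphism and $\CO$ for the closed-open map. These, and the objects of $Fuk(M)$, are described in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Assume one of the following.
\begin{itemize}
\item[(I)] $M$ is monotone, $\G=Symp(M,\omega)$ and $\Bbbk=k$.
\item[(II)] $\G$ acts non-negatively on $M$, and $\Bbbk=\Lambda$.
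\end{itemize}
Then the following hold.
\begin{enumerate}
\item Every $M$-bundle $P$ with structure group $\G$ over a CW complex $X$ determines a homotopy class of maps $cl_P:X\to(\bS_\Bbbk,Fuk(M))$, naturally under pull-back. In particular there is a universal map
\[
cl:B\G\to(\bS_\Bbbk,Fuk(M)).
\]
In case (I), for $k=\Q$ and $P$ Hamiltonian, $N\circ cl_P$ is the map of \cite[Theorem 1.1]{Sa1}.
\item For every $n\ge2$, the induced map on $\pi_n(B\G)\cong\pi_{n-2}(\Omega\G)$ satisfies
\begin{equation}\label{eq:main}
\tau\circ cl_*=\CO\circ\Psi,
\end{equation}
up to an overall sign (an inversion, if $n=2$) which depends on orientation conventions.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem does not reach all closed symplectic manifolds. In general, spheres of negative Chern number cannot be avoided in families, and one would need a coherent version of the virtual constructions of \cite{AFOOO}. Also, \eqref{eq:main} determines $cl$ on homotopy groups. We do not determine its full homotopy class.
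\end{remark}

\subsection{The quantum Novikov conjecture}

A smooth $r$-manifold $X$ carries the Hamiltonian $\CP^{r-1}$-bundle $\mathbb P(TX\otimes\C)$. Case (I) gives a homotopy class
\[
q_X=N\circ cl_{\mathbb P(TX\otimes\C)}:X\to\bS .
\]
Savelyev asked, for $k=\Q$, whether $q_X$ is invariant under homeomorphisms. He pointed out that a negative answer would give invariants of smooth structures from holomorphic curves. Both answers occur, depending on $k$.

\begin{theorem}\label{thm:novikov}
Let $k$ have characteristic $p\ne2$. The following are equivalent.
\begin{enumerate}
\item For every homeomorphism $\phi:X\to X'$ of smooth manifolds, $q_X\simeq q_{X'}\circ\phi$.
\item Either $p=0$, or $p$ is a regular prime and $2$ has even order in $(\Z/p)^\times$.
\end{enumerate}
If these fail, there are homeomorphic closed smooth manifolds $X_0,X_1$ such that $q_{X_0}$ is null-homotopic and $q_{X_1}$ is not.
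\end{theorem}

So the conjecture is true as posed. It is also true in characteristics $3,5,11,13,17,19$, and false in characteristics $7,23,31,37$. We have not decided characteristic $2$. The topological input is due to Novikov, Sullivan and Milnor. In particular the manifolds $X_0,X_1$ come from Milnor's construction \cite{Mi}, and what is new is that the Fukaya category distinguishes them.

\subsection{Hochschild cohomology and homotopy groups}

Formula \eqref{eq:main} makes the classifying map computable. Let $H$ be the hyperplane class in $QH(\CP^{r-1})=\Z[H]/(H^r-1)$.

\begin{theorem}\label{thm:cp}
Let $M=\CP^{r-1}$ and $2\le m\le r$, and let $g_m$ generate $\pi_{2m}BU(r)\cong\Z$. Then
\[
\tau(cl_*g_m)=\pm(m-2)!\;\CO(H^{1-m}).
\]
If $k$ has characteristic $0$, the image of $g_m$ in $\pi_{2m}(\bS,NFuk(M))$ has infinite order. If $k$ has characteristic $p>m-2$, this image is not divisible by $p$.
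\end{theorem}

The case $r=m=2$ in characteristic zero is the main computation of \cite{Sa2}. We take from that paper the idea of detecting a family by the obstruction to extending a section over one top simplex. The non-vanishing of $\Psi(g_m)$ goes back to \cite{Sa4}.

Here is how Theorem \ref{thm:main} relates to other work. Oh and Tanaka \cite{OT} obtained the linear lift of Savelyev's map for $Ham(M)$ with $M$ monotone, and its analogue for Liouville sectors. They conjectured \cite[\S1.1.2]{OT} that for a compact group it agrees with the quilt construction of Evans and Lekili \cite{EL}. Chow \cite{Chow} identified the latter with $\Psi$ on homology. Thus \eqref{eq:main} confirms their prediction on homotopy groups, up to sign. The $A_\infty$ statement that they conjecture is stronger.

For a single Hamiltonian loop, Charette and Cornea \cite{CC} showed that Seidel's natural transformation is the closed-open image of the Seidel element. This is the prototype of our case $n=2$. We know of no earlier such formula for $n\ge3$. Abouzaid, Groman and Varolgunes \cite{AGV} work with our first class of examples and with essentially the same branes. They construct an action of the symplectomorphism group as a discrete group.

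\subsection{Organization}

Sections \ref{sec:not} and \ref{sec:prelim} are preliminary. Section \ref{sec:harm} uses harmonic measure to map the universal curves to simplices, compatibly with forgetting inputs. Section \ref{sec:functor} constructs $cl$, following \cite{Sa1}. Section \ref{sec:obs} expresses $\tau$ by an explicit cocycle, and Section \ref{sec:compute} computes this cocycle, completing the proof of Theorem \ref{thm:main}. Theorems \ref{thm:cp} and \ref{thm:novikov} are proved in Sections \ref{sec:cp} and \ref{sec:top}.

\section{Notations and conventions}\label{sec:not}

Our $A_\infty$ categories are small, $\Z/2$-graded and cohomologically unital. We follow \cite{Se2}, but write inputs in diagrammatic order. The Hochschild complex of $A$ is $CC(A)$. If $A$ is strictly unital, $NA$ is the nerve \cite{Fa} of the corresponding $2$-periodic $\Z$-graded category, and $(NA)^\simeq$ is its maximal Kan subcomplex.

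To be precise, $\bS_\Bbbk$ is the classifying space of the category of strictly unital $A_\infty$ categories and strict unital quasi-equivalences. As in \cite{Sa1}, we suppress Grothendieck universes.

Let $Eq(A,B)\subset(NFun(A,B))^\simeq$ consist of the components of quasi-equivalences. Quasi-equivalences are invertible up to isomorphism \cite[Theorem 2.9]{Se2}, so the functor $B\mapsto Eq(A,B)$ takes all morphisms to homotopy equivalences. Its homotopy colimit over the component of $A$ is therefore a fibration with fibre $Eq(A,A)$. We call it the \emph{frame fibration}. Its connecting homomorphism is
\[
\tau:\pi_n(\bS_\Bbbk,A)\to\pi_{n-1}(Eq(A,A),id).
\]
Since $\hom(id,id)=CC(A)$, the target is $HH^{2-n}(A)$ for $n\ge3$, and $HH^0(A)^\times$ for $n=2$; see Appendix \ref{app}. This is the $2$-periodic form of Toën's isomorphism. We use only that it is a homomorphism.

Likewise, the tautological fibration over $\bS$ with fibre $(NA)^\simeq$ gives, for each object $L$ and each $n\ge3$, a homomorphism
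\[
\tau_L:\pi_n(\bS,NA)\to H^{2-n}\hom(L,L).
\]
Evaluation at $L$ is a map $Eq(A,B)\to(NB)^\simeq$, natural in $B$. Hence
\begin{equation}\label{eq:ev}
\tau_L\circ N_*=ev_L\circ\tau,
\end{equation}
where $ev_L$ takes the length zero component of a Hochschild class at $L$.

We write $\Rb_{d,l}$ for the moduli space of stable discs with one output, $d$ inputs and $l$ interior points, and $\R_{d,l}$ for its interior. We omit $l$ when it is zero. The universal curve over $\Rb_d$, with its nodes removed, is $\mathcal S_d^\circ$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The structure group}

The following observation is due to McDuff \cite{Mc}.

\begin{lemma}
If $M$ is monotone, there is a subgroup $\G'\subset Symp(M)$ with identity component $Ham(M)$, whose inclusion is a weak equivalence.
\end{lemma}

\begin{proof}
Choose a unitary connection $\nabla$ on $\det TM$ whose curvature is a multiple of $\omega$. Compatible almost complex structures form a contractible space, so each $\phi\in Symp(M)$ lifts to $\det TM$, canonically up to homotopy. The class of the closed form $\phi^*\nabla-\nabla$ defines a crossed homomorphism $Symp(M)\to H^1(M;\mathbb R)$. Along a path starting at the identity, it is a fixed non-zero multiple of the flux. Its kernel $\G'$ therefore meets the identity component in $Ham(M)$, and the quotient by $\G'$ is the contractible space $H^1(M;\mathbb R)$.
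\end{proof}

In case (I) we replace $\G$ by $\G'$, and let $\U$ consist of all compatible structures. Hamiltonian connections then make sense on all our bundles.

\subsection{Branes}

In case (I), a \emph{brane} is as in \cite{Sa1}: a closed, connected, oriented monotone Lagrangian $L$ with a spin structure, such that $\pi_1(L)\to\pi_1(M)$ is trivial.

In case (II), a brane is a closed, connected, oriented Lagrangian $L$ with a spin structure, a unitary rank one local system over $\Lambda$, and an element $J_L\in\U$. We impose two conditions.
\begin{itemize}
\item There is no non-constant $J_L$-disc on $L$ of Maslov index $\le0$, and no non-constant $J_L$-sphere of Chern number $0$ meets $L$.
\item The $J_L$-discs of Maslov index $2$ are regular. The boundaries of the singular stable discs of index $2$ sweep out a subset of $L$ of codimension at least $2$.
\end{itemize}
For example, all torus fibres of a toric Fano manifold are branes.

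Let $w(L)$ be the count of index $2$ discs through a generic point of $L$. It is an integer in case (I), and is weighted by area and holonomy in case (II). Morphism spaces between branes with different $w$ are zero by definition.

\subsection{Counting sections}

We consider discs with boundary punctures and strip-like ends. Each carries an $M$-bundle with structure group $\G$, trivialized over each boundary arc, and a brane for each arc. A \emph{perturbation datum} consists of a Hamiltonian connection preserving the branes along the boundary, and fibrewise almost complex structures in $\U$. On the ends it is pulled back from a Floer datum on $[0,1]$. These data form a contractible space.

In case (II), over an arc labelled $L$, we also require that $J=J_L$ and that the mean zero Hamiltonians of the connection vanish on $L$. A section $s$ is weighted by its boundary holonomy times $T^{\int s^*\Omega}$, where $\Omega$ is the coupling form. By Stokes' theorem the weight is locally constant in families. It is multiplicative under gluing. In case (I) all weights are $1$.

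Floer data are chosen generically. Thus strips are regular, those of index at most $2$ avoid spheres of Chern number $0$, chords avoid spheres of Chern number at most $1$, and the endpoints of chords are generic points of the branes. The usual argument gives $\mu^1\mu^1=\pm(w(L)-w(L'))$; see \cite[\S2]{Sh} and \cite{AGV}.

\begin{lemma}\label{lem:count}
Consider a family of such surfaces over a compact oriented manifold with corners, of any dimension. Regular perturbation data over the boundary, consistent with gluing, extend to regular data over the family. The rigid sections have a well-defined weighted count. The ends of the one-dimensional moduli spaces are given by the breaking of a strip and by the codimension one faces of the parameter space.
\end{lemma}

\begin{proof}
Extension, transversality and gluing are as in \cite[\S9]{Se2}. They also work relative to a closed subset near which regular data are given. We check compactness, which is where the dimension of the family could matter.

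The energy of a section differs from $\int s^*\Omega$ by a curvature term, which is bounded over a compact family. In case (II), Gromov compactness therefore applies below each power of $T$. In case (I), two sections with the same asymptotics differ by a surface with boundary on the branes. Its boundary circles can be capped off in $M$, so monotonicity bounds the energy in terms of the index.

Now take a Gromov limit in a moduli space of expected dimension at most $1$. Every disc bubble has index at least $2$, and every sphere bubble has non-negative index. Suppose that some bubble has positive index. Discard all bubbles, and any strips that are then constant. What remains is a regular configuration of negative expected dimension, which is impossible.

So all bubbles are spheres of Chern number zero, and one of them meets the image of a section. For generic $J$, such spheres sweep out a set of codimension at least $4$ in the total space of the family, whatever the dimension of the family. The sections in question sweep out a set of dimension at most $3$. Generically the two sets are disjoint, and we include this in the meaning of ``regular''. Over the boundary arcs they are disjoint by the definition of a brane.
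\end{proof}

Signs are defined by orientation operators, as in \cite[\S\S11--12]{Se2}. The parameter spaces in Section \ref{sec:compute} are fibre products over maps $\Rb_{d,l}\to\Rb_{m,l}$ which forget inputs, and we orient them as fibre products. Their faces then have the usual Koszul signs of the corresponding faces of $\Rb_{d,l}$, up to an overall sign independent of $d$ and of the inputs.

\subsection{The maps $\Psi$ and $\CO$}

Let $Y$ be a closed oriented manifold and $f:Y\to\Omega\G$ a smooth map. Each $f(y)$ is the clutching loop of an $M$-bundle over $S^2$, trivialized near $\infty$. For generic data, consider the pairs $(y,s)$ where $s$ is a holomorphic section of this bundle in a given class. Evaluation at $\infty$ makes them a pseudocycle in $M$, by the bubbling argument above and \cite[Chapter 6]{MS}. The weighted sum of these pseudocycles is $\Psi(f)\in QH(M)$ \cite{Se1,Sa3}.

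For a pseudocycle $a$, the Hochschild class $\CO(a)$ counts discs parametrized by $\Rb_{d,1}$, with the trivial bundle, whose interior point is mapped to $a$ \cite[\S2]{Sh}.

\section{Harmonic maps from the universal curve to $\Delta^n$}\label{sec:harm}

Let $S$ be a disc with $d+1$ punctures, whose arcs are labelled by vertices of $\Delta^n$. Let $h_i$ be the bounded harmonic function equal to $1$ on the arcs labelled $i$ and to $0$ on the others. We regard $(h_0,\dots,h_n)$ as barycentric coordinates. This defines
\[
h:\mathcal S_d^\circ\to\Delta^n,
\]
where on a nodal disc we apply the definition to each component. The image lies in the face spanned by the labels.

\begin{lemma}\label{lem:harm}
\begin{enumerate}
\item Filling in a puncture between two arcs with the same label does not change $h$.
\item For $d=n\ge2$ and the labels $0,1,\dots,n$, the map $h$ is a diffeomorphism from the interior of the universal curve over $\R_n$ to the interior of $\Delta^n$.
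\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds because a point has harmonic measure zero. For the second, identify $(S,z)$ with the unit disc, so that $z=0$ and the output is $-1$. Then $2\pi h_i(z)$ is the length of the $i$th arc, and these lengths are coordinates on $\R_{n,1}$.
\end{proof}

We need to straighten $h$ on the ends. Call a system of maps $u:\mathcal S_d^\circ\to\Delta^n$, one for each $d\geq 2$ and each labelling, \emph{admissible} if:
\begin{itemize}
\item it is consistent with gluing in the sense of \cite[\S9i]{Se2}, and compatible with face inclusions;
\item $u$ maps into the face spanned by the labels, and maps each arc to its label;
\item on an end or thin part between labels $i$ and $j$, $u$ is the projection to $[0,1]$ followed by the affine path from $i$ to $j$.
\end{itemize}
These conditions are convex. The natural systems of \cite[\S4]{Sa1} satisfy them. We give $\Delta^n$ the $\ell^1$ metric in barycentric coordinates.

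\begin{lemma}\label{lem:u}
There are strip-like ends and an admissible system $u$ such that $|u-h|<1/10$ everywhere, and $u=h$ wherever $h$ is at distance at least $1/5$ from the edges of $\Delta^n$.
\end{lemma}

\begin{proof}
Take a consistent choice of ends. On an end or thin part, the distance from $h$ to the affine path is subharmonic, bounded by $2$, and zero on the two boundary arcs. By the maximum principle it is at most $Ce^{-\pi s}$ at depth $s$, for an absolute constant $C$. Shorten all ends by a fixed amount, so that this distance is less than $1/10$ on them and on the thin parts. The required conditions on $u$ are now pointwise convex and mutually compatible. Since $h$ converges smoothly away from the nodes under degeneration, they can be met by induction on $d$, using partitions of unity.
\end{proof}

For $n\ge2$, the barycentre is at distance at least $2/3$ from the edges. So every sufficiently small neighbourhood $V$ of it satisfies
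\begin{equation}\label{eq:V}
u^{-1}(V)=h^{-1}(V),\qquad u=h\ \text{ on this set.}
\end{equation}

\section{Auxiliary data and the functor $F$}\label{sec:functor}

This section is the construction of \cite[\S\S5--6]{Sa1}, with Lemma \ref{lem:count} as its analytic input. Let $K$ be a semi-simplicial set, and $P\to|K|$ an $M$-bundle with structure group $\G$. By smoothing trivializations one simplex at a time, we may assume that $P$ is smooth and collared over each simplex. This can be done relative to a subcomplex.

For a simplex $\sigma$, consider the pairs $(i,L)$, where $i$ is a vertex of $\sigma$ and $L$ is a brane in the fibre over $i$. \emph{Admissible data} consist of the following choices for each $\sigma$, compatible with faces.
\begin{enumerate}
\item For two pairs $(i,L)$ and $(j,L')$, a regular Floer datum over the affine path from $i$ to $j$. When the two pairs coincide, we arrange that the unit has a non-zero cocycle representative, for example by using a small Hamiltonian.
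\item For each longer sequence of pairs, an admissible map $u$, and consistent regular perturbation data on $u^*P$.
\item A formal diffeomorphism with identity linear term, which makes strictly unital the $A_\infty$ category defined by counting sections for the data (1) and (2).
\end{enumerate}
Let $F(\sigma)$ be the resulting strictly unital category. Over a point this is $Fuk(M)$. We also write $Fuk(M)$ for the category before step (3), which is isomorphic to it.

\begin{proposition}\label{prop:F}
Admissible data over a subcomplex extend to $K$. The assignment $\sigma\mapsto F(\sigma)$ takes face inclusions to strict unital quasi-equivalences.
\end{proposition}

\begin{proof}
Use induction on the dimension of $\sigma$, and then on the number of inputs. The maps $u$ extend by convexity, and the perturbation data extend by Lemma \ref{lem:count}. The same lemma gives the $A_\infty$ relations. The formal diffeomorphism is constructed by \cite[Lemma 2.1]{Se2}. That procedure only inserts units, which does not change the set of vertices occurring in a sequence. So it need not alter anything on the proper faces, where the structure is already unital. Compare \cite[\S6.3]{Sa1}.

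The category of a face is a full subcategory by construction. Trivialize $P$ over an edge using a $\G$-connection. This identifies each brane at one end with a brane at the other, and discs with a single output give mutually inverse morphisms between the two \cite[\S\S8k, 10a]{Se2}. Hence face inclusions are quasi-equivalences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The nerve of the category of simplices and face maps of $K$ is the barycentric subdivision of $K$. So $F$ induces a map $|K|\to\bS_\Bbbk$. Applying Proposition \ref{prop:F} to a triangulated prism over $K$ shows that its homotopy class is independent of all choices. Admissible data pull back under maps of semi-simplicial sets. Taking $K$ to be the singular complex of $X$ defines $cl_P$ and proves naturality.

In the setting of \cite{Sa1}, the data chosen there are admissible. The fibration $Fuk_\infty(P)$ is the one assembled from the diagram $NF$, that is, its Grothendieck construction over the subdivided base; see \cite[\S9]{Sa1} and the outline in \cite{Sa2}. Its classifying map is therefore the map induced by $NF$, which is $N\circ cl_P$.
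\end{proof}

\section{The obstruction cocycle}\label{sec:obs}

For an $A_\infty$ category $A$, let $A\langle m\rangle$ have objects $(i,L)$, with $0\le i\le m$ and $L\in A$. Its morphisms and operations are those of $A$, ignoring $i$. A sequence of objects is \emph{directed} if its vertices $i$ are non-decreasing, and \emph{full} if every vertex occurs.

Let $D_m(A)$ be the complex of Hochschild cochains on directed sequences which vanish on those that are not full. An element is a multilinear operation on strings of morphisms of $A$, with $m$ \emph{distinguished} inputs, namely those at which the vertex increases. The other inputs are \emph{ordinary}. Thus $D_0(A)=CC(A)$. For $m\ge1$, $D_m(A)$ is the complex of bimodule maps $A\otimes_A\dots\otimes_AA\to A$, with $m$ factors in the bar tensor product.

Inserting the output of a Hochschild cochain into the last distinguished input defines a chain map
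\[
D_m(A)\otimes CC(A)\to D_{m-1}(A),\qquad \kappa\otimes E\mapsto\kappa\circ E .
\]
Here one sums over all ways of feeding consecutive ordinary inputs into $E$. Let $E$ represent the unit of $HH^0(A)$, and put
\[
\varepsilon:H(D_m(A))\to HH(A),\qquad\varepsilon[\kappa]=[(\cdots(\kappa\circ E)\cdots)\circ E],
\]
with $m$ insertions. This does not depend on the representative $E$. A formal diffeomorphism of $A$ induces isomorphisms of the bar constructions, intertwining the insertions and preserving the unit class. So it commutes with $\varepsilon$.

Now let $n\ge2$, and let $\mu'$ be a second cohomologically unital $A_\infty$ structure on $A\langle n\rangle$. Suppose that it agrees with the given structure $\mu$ on all sequences that are not full. Call the resulting category $A'$. Let $\kappa\in D_n(A)$ be the restriction of $\mu'-\mu$ to directed sequences.

The output of $\kappa$ goes from vertex $0$ to vertex $n$. A directed sequence containing such a morphism is not full. So the term quadratic in $\kappa$ in the $A_\infty$ relation vanishes, and $\kappa$ is a cocycle.

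Let $K=\Delta_+\cup\Delta_-$ be two $n$-simplices glued along their boundaries. Assign $A'$ to $\Delta_+$, $A\langle n\rangle$ to $\Delta_-$, and the common full subcategories to the proper faces. After making these strictly unital as in Section \ref{sec:functor}, we obtain a class $\alpha\in\pi_n(\bS_\Bbbk,A)$.

\begin{proposition}\label{prop:obs}
If $n\ge3$ then $\tau(\alpha)=\pm\varepsilon[\kappa]$. If $n=2$ then $\tau(\alpha)=(1+\varepsilon[\kappa])^{\pm1}$.
\end{proposition}

\begin{proof}
Choose a formal diffeomorphism $\Phi$ making $A$ strictly unital. Use it on $\Delta_-$ and on the proper faces, and extend it to a formal diffeomorphism $\Phi'$ of $A'$. On directed sequences, $\Phi'$ is $\Phi$ followed by $id+\gamma$ for some $\gamma\in D_n$. The first factor commutes with $\varepsilon$, and the second changes $\kappa$ by the coboundary of $\pm\gamma$. So we may assume that $A$ and $A'$ are strictly unital. We take $E$ to be the cochain whose only components are the strict units.

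Let $\iota_i$ be the inclusion of $A$ at vertex $i$. Let $e_{ij}:\iota_i\to\iota_j$ be the natural transformation whose only components are the units. In $Fun(A,A\langle n\rangle)$ we have $e_{ij}e_{jl}=e_{il}$, and all higher products of the $e_{ij}$ vanish. So they span an $n$-simplex of $Eq(A,A\langle n\rangle)$, with all higher components zero. Each of its faces lies in the frame space of the corresponding face of $\Delta_-$.

This is a section of the frame fibration over $\Delta_-$. By the definition of the connecting homomorphism, $\tau(\alpha)$ is, up to sign, the class of its boundary
\[
x:\partial\Delta^n\to Eq(A,A').
\]
The edge $\{0,n\}$ is a proper face. Hence $\hom(\iota_0,\iota_n)=CC(A)$, with $e_{0n}$ corresponding to the unit.

For $n\ge3$, Lemma \ref{lem:nerve} identifies the class of $x$ with $\pm\mu^n(e_{01},\dots,e_{n-1,n})$, computed in $Fun(A,A')$. This cochain is obtained by inserting units into the $n$ distinguished inputs of $\mu'=\mu+\kappa$. The contribution of $\mu$ vanishes by strict unitality, and that of $\kappa$ is $\pm\varepsilon(\kappa)$.

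For $n=2$, the loop $x$ is the automorphism $e_{01}e_{12}e_{02}^{-1}$. Now $\mu$ contributes the unit, and we get $1+\varepsilon[\kappa]$.
\end{proof}

\section{Computation of the obstruction}\label{sec:compute}

In this section $A=Fuk(M)$ is the geometric category, before it is made strictly unital. We identify a disc with one interior point with the unit disc $D$, so that the interior point is $0$ and the output is $-1$.

\subsection{Pointed families}

An \emph{$m$-pointed family} $\Y$ consists of:
\begin{itemize}
\item a closed oriented manifold $Y$;
\item a smooth map $Y\to\R_{m,1}$, that is, inputs $z_1(y),\dots,z_m(y)\in\partial D$;
\item an $M$-bundle over $Y\times D$ with structure group $\G$, trivialized where $|z|\geq\epsilon$, for some $\epsilon<1/2$.
\end{itemize}

For each choice of $m$ distinguished inputs among $d$, form the parameter space
\[
Y\times_{\Rb_{m,1}}\Rb_{d,1},
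\]
where the map on the right forgets the ordinary inputs. The component of the disc containing $0$ carries the given bundle. The other components carry the trivial bundle and the perturbation data of $A$. Choose consistent regular data by induction on $d$. Counting rigid sections gives a cochain $\Theta(\Y)\in D_m(A)$.

On a codimension one face, either consecutive inputs bubble off, at most one of them distinguished, or ordinary inputs bubble off together with the output. With strip breaking, these are exactly the terms of the differential of $D_m(A)$. So $\Theta(\Y)$ is a cocycle, by Lemma \ref{lem:count}. The same argument over $Y\times[0,1]$ shows that its class does not depend on the data.

Let $E\in CC(A)$ be the cocycle of the $0$-pointed family with $Y$ a point and the trivial bundle.

\begin{lemma}\label{lem:cap}
Let $m\ge1$, and let $\Y'$ be obtained from $\Y$ by forgetting $z_m$. Then $[\Theta(\Y)\circ E]=\pm[\Theta(\Y')]$.
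\end{lemma}

\begin{proof}
Add to $\Y'$ a second interior point $v=tz_m(y)$, with $1/2\le t<1$. It serves only to define the compactification. As $t\to1$, the point $v$ bubbles off at $z_m(y)$. We obtain a map $Y\times[1/2,1]\to\Rb_{m-1,2}$ which meets the boundary only at $t=1$, transversally, in a codimension one face. Use the parameter spaces
\[
(Y\times[1/2,1])\times_{\Rb_{m-1,2}}\Rb_{d,2}.
\]
They have three kinds of codimension one faces.
\begin{itemize}
\item At $t=1/2$ we have the parameter space of $\Y'$. We use its data, ignoring $v$.
\item At $t=1$ there are two components. The first is a surface of the family $\Y$. The second is attached at $z_m$, and contains $v$ and some ordinary inputs. We use the data of $\Y$ on the first and the data of $E$ on the second.
\item On the remaining faces, boundary punctures bubble off. We use the data of $A$ on the bubble, and the data already chosen on the other component.
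\end{itemize}
A corner at $t=1$ may have further polygons between the two components. These carry the data of $A$ whichever face we approach from, so the prescriptions agree on the corners. Extend them by Lemma \ref{lem:count}, inductively in $d$.

The rigid sections define a cochain in $D_{m-1}(A)$. The third kind of face, together with strip breaking, gives its coboundary. The first two kinds give $\Theta(\Y')$ and $\Theta(\Y)\circ E$.
\end{proof}

\begin{lemma}\label{lem:unit}
The cocycle $E$ represents the unit of $HH^0(A)$.
\end{lemma}

\begin{proof}
The length zero components of $E$ are the geometric representatives of the cohomological units. So $[E]$ is invertible \cite[Lemma 1.6]{Se2}. Consider a $2$-pointed family over a point with the trivial bundle. Its parameter spaces are the $\Rb_d$, and we may use the data of $A$. Then $\Theta$ is $\mu$ with two inputs distinguished, and inserting $E$ in both gives the cup product. Lemma \ref{lem:cap} yields $[E]^2=\pm[E]$. Hence $[E]=\pm1$, and the length zero components fix the sign.
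\end{proof}

\begin{lemma}\label{lem:neck}
Let $\Y$ be a $0$-pointed family whose bundle is clutched by $f:Y\to\Omega\G$. Then $[\Theta(\Y)]=\pm\CO(\Psi(f))$.
\end{lemma}

\begin{proof}
Insert a neck along a circle just outside $|z|=\epsilon$. On the neck use the trivial connection and a fixed generic $J_*\in\U$. Stretching the neck changes neither the conformal type of the disc nor its boundary punctures. In the limit we get the sphere with clutching loop $f(y)$, attached at $\infty$ to the point $0$ of a disc with the trivial bundle. Choose the data so that the two evaluation maps at the node are transverse.

There is one degeneration not covered by Lemma \ref{lem:count}: a chain of $J_*$-spheres may form at the node. Passing to a simple chain does not increase the total Chern number, since all Chern numbers are non-negative. Configurations with a non-empty simple chain have codimension at least $2$ \cite[Chapter 6]{MS}. So they do not occur in moduli spaces of dimension at most $1$.

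By the gluing theorem \cite[Chapter 10]{MS}, the ends at infinite neck length correspond to rigid pairs of sections that agree at the node. Weights multiply under this gluing. These pairs are precisely the discs whose interior point lies on the pseudocycles defining $\Psi(f)$, so their count is $\CO(\Psi(f))$. The rigid sections at finite neck length give a cochain whose coboundary is the required difference.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(2)}

We first concentrate the bundle near one point. By Lemma \ref{lem:harm}(2), the barycentre of $\Delta^n$ is an interior point of the universal curve over $\R_n$. Choose a small closed ball $B\subset\R_n$ about its image, and a local section over $B$ through it. The section identifies each surface with $D$, and gives a map $B\to\R_{n,1}$. Put
\[
V=h\big(B\times\{|z|\le\epsilon\}\big)\subset\Delta^n,
\]
with $B$ and $\epsilon$ so small that \eqref{eq:V} holds.

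For each choice of $n$ distinguished inputs, let $\pi:\Rb_d\to\Rb_n$ forget the others. We choose the data of $A$ so that its moduli spaces are also transverse to $\pi^{-1}(\partial B)$. For each sequence of branes, this is a countable set of generic conditions.

Represent a class in $\pi_n(B\G)$ by a smooth map $f:B\to\Omega\G$ which is the constant loop near $\partial B$. Let $P$ be the bundle over $K=\Delta_+\cup\Delta_-$ which is trivialized outside $V\subset\Delta_+$, and is clutched by $f(b)$ over the disc $\{b\}\times\{|z|\le\epsilon\}$. It represents the given class, up to the orientation of $K$.

Next we choose admissible data for $P$, using the maps $u$ of Lemma \ref{lem:u}. On $\Delta_-$ and on the proper faces the bundle is trivial, and we use the data of $A$.

Consider a full directed sequence in $\Delta_+$. By Lemma \ref{lem:harm}(1) and \eqref{eq:V}, the bundle $u^*P$ is trivialized over all surfaces outside $\pi^{-1}(B)$. Over a surface with $\pi(S)=b\in B$, it is the bundle clutched by $f(b)$ about the point $0$. We keep the data of $A$ outside $\pi^{-1}(B)$ and near $\pi^{-1}(\partial B)$, and extend inside by induction on $d$.

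This is consistent with gluing. Indeed, a nodal surface in $\pi^{-1}(B)$ has exactly one component with full labels, and that component has the same image under $\pi$. Every other component is labelled by at most two vertices, and so belongs to a proper face. On a nodal surface outside $\pi^{-1}(B)$, all components carry the data of $A$.

Finally, extend the data to the sequences that are not directed. This imposes nothing on the previous choices, because the degenerations of a directed sequence involve only directed sequences.

We are now in the situation of Proposition \ref{prop:obs}. The counts defining $\mu'$ and $\mu$ agree outside $\pi^{-1}(B)$. So $\kappa$ is the count over $\pi^{-1}(B)$ with the clutched bundle, minus the count over $\pi^{-1}(B)$ with the trivial bundle.

Let $Y\cong S^{n-2}$ be the oriented double of $B$, with its fold map $Y\to B\to\R_{n,1}$. Put the clutched bundle over the first copy of $B$, and the trivial bundle over the second. This is an $n$-pointed family $\Y$. Its data are regular along the fold by our transversality condition. Since $\pi^{-1}(B)=B\times_{\Rb_{n,1}}\Rb_{d,1}$, we have
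\[
\kappa=\Theta(\Y).
\]
Let $\hat f:Y\to\Omega\G$ be $f$ on the first copy of $B$ and constant on the second. Lemma \ref{lem:unit}, $n$ applications of Lemma \ref{lem:cap}, and Lemma \ref{lem:neck} give
\[
\varepsilon[\kappa]=\pm\CO(\Psi(\hat f)).
\]
For $n\ge3$, the map $\hat f$ represents $[f]\in\pi_{n-2}(\Omega\G)$. So Proposition \ref{prop:obs} gives \eqref{eq:main}.

For $n=2$, the ball $B$ is a point and $Y$ consists of two oppositely oriented points. The trivial bundle contributes $[E]=1$, which also fixes the sign. Hence $1+\varepsilon[\kappa]=\CO(\Psi(f))$, and Proposition \ref{prop:obs} again gives \eqref{eq:main}. \qed

\section{Projective spaces}\label{sec:cp}

We use that $\Psi:H_*(\Omega Ham(M);\Q)\to QH(M;\Q)$ is a ring homomorphism for monotone $M$ \cite[Theorem 1.9]{Sa3}. For $M=\CP^{r-1}$ the quantum cohomology is torsion free, so rational computations determine the integral values of $\Psi$.

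For a line $\ell\subset\C^r$, let $\lambda(\ell)\in\Omega U(r)$ rotate $\ell$ once and fix $\ell^\perp$. Choose the direction of rotation so that it clutches the bundle
\[
V_\ell=(\mathcal O(1)\otimes\ell)\oplus\ell^\perp\to\CP^1 .
\]
For $0\le i\le r-1$, put $b_i=\lambda_*[\CP^i]\in H_{2i}(\Omega U(r))$.

\begin{lemma}
$\Psi(b_i)=H^{-1-i}$.
\end{lemma}

\begin{proof}
A holomorphic section of $\mathbb P(V_\ell)$ is a line subbundle of $V_\ell$, of some degree $e\le1$. Its vertical Chern number is $1-re$. As $\ell$ ranges over $\CP^i$, the expected complex dimension is $i+r-re$. For $e\le0$ this exceeds $r-1$, so these classes contribute zero to $H_*(M)$.

For $e=1$ there is exactly one section for each $\ell$. It is regular, as its normal bundle is $\mathcal O(-1)^{r-1}$. No bubbling is possible, since there is no section of smaller area. Its value at $\infty$ is $\ell$. So $\Psi(b_i)=[\CP^i]=H^{r-1-i}$.
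\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cp}]
Put $x_i=b_ib_0^{-1}$, so that $\Psi(x_i)=H^{-i}$. Define classes $s_j$, for $1\le j\le r-1$, by
\[
\sum_j s_jt^j\equiv t\frac{d}{dt}\log\Big(1+\sum_{i\geq1} x_it^i\Big)\pmod{t^r}.
\]
The map from the identity component of $\Omega U(r)$ to $\Omega SU\simeq BU$ is an $H$-map, and is $(2r-1)$-connected. It takes the $x_i$ to the standard polynomial generators of $H_*(BU)$, up to conjugation and inversion on $BU$ \cite{Bo}.

The class $s_j$ generates the primitives in degree $2j$, and $\langle c_j,s_j\rangle=\pm1$. On a generator of $\pi_{2j}BU$, the class $c_j$ takes the value $\pm(j-1)!$. So the Hurewicz image of a generator of $\pi_{2j}\Omega U(r)$ is $\pm(j-1)!\,s_j$.

Applying $\Psi$ turns $1+\sum x_it^i$ into $(1-t/H)^{-1}$ modulo $t^r$. Hence $\Psi(s_j)=H^{-j}$. Taking $j=m-1$ gives $\Psi(g_m)=\pm(m-2)!\,H^{1-m}$, and \eqref{eq:main} gives the stated formula.

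Let $L$ be the Clifford torus with its standard spin structure. Its Floer cohomology is isomorphic to $H^*(L)$ \cite{Cho}, so $HF(L,L;k)\ne0$. The class $H^{1-m}=\Psi(b_0^{m-1})$ is the Seidel element of a loop. By the case $n=2$ of \eqref{eq:main}, $\CO(H^{1-m})$ is invertible. By \eqref{eq:ev},
\begin{equation}\label{eq:detect}
\tau_L(N_*cl_*g_m)=\pm(m-2)!\cdot(\text{an invertible element of }HF(L,L;k)).
\end{equation}
The map $\tau_L$ is a homomorphism to a $k$-vector space, so both remaining assertions follow.
\end{proof}

\section{Algebraic-topological considerations}\label{sec:top}

We now prove Theorem \ref{thm:novikov}. Let $R=\Q$ if $p=0$, and $R=\Z_{(p)}$ otherwise. A subscript $R$ denotes localization. Write $c:BU(r)\to\bS$ for the restriction of $N\circ cl$, where $M=\CP^{r-1}$.

\subsection{What the invariant depends on}

\begin{lemma}\label{lem:depend}
Let $V$ be a complex vector bundle of rank $r$ over a CW complex $X$ of dimension at most $r$. The homotopy class of $X\to BU(r)\xrightarrow{c}\bS$ depends only on $c_1(V)\in H^2(X;\Z)$ and on the stable class of $V-\det V$ in $[X,BSU_R]$.
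\end{lemma}

\begin{proof}
Let $\mathbb D$ be the classifying space of $\Z$-graded dg categories over $k$ and their quasi-equivalences. Every strictly unital $A_\infty$ category has a natural quasi-equivalence to a functorial dg envelope \cite{COS}, and $N$ takes quasi-equivalences to equivalences \cite{Fa,Lu}. So $N:\bS_k\to\bS$, and hence $c$, factors through $\mathbb D$ up to homotopy. By \cite[Corollary 8.4]{To}, the groups $\pi_i\mathbb D$ for $i\geq3$ are Hochschild cohomology groups. They are therefore $k$-vector spaces, and in particular $R$-modules.

Let $W_r$ be the homotopy fibre product of $BU(r)_R$ and $K(\Z,2)$ over $K(R,2)$. The map $BU(r)\to W_r$ is an $R$-homology equivalence of simply connected spaces, and is an isomorphism on $\pi_{\le3}$. The obstructions to extending $BU(r)\to\mathbb D$ over $W_r$ lie in
\[
H^{i+1}(W_r,BU(r);\pi_i\mathbb D),\qquad i\ge3,
\]
and these groups vanish. So $c$ factors through $W_r$.

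The map $W_r\to W_\infty\simeq K(\Z,2)\times BSU_R$ is $(2r+1)$-connected, so it is a bijection on homotopy classes of maps from $X$. The two coordinates of $V$ are those in the statement.
\end{proof}

Let $\gamma_n$ generate $\pi_{4n}BO$, and let $B_{2n}$ be the Bernoulli number. The coefficient of $p_n$ in Hirzebruch's class $L_n$ is $2^{2n}(2^{2n-1}-1)|B_{2n}|/(2n)!$. Hence on $S^{4n}$
\begin{equation}\label{eq:L}
L_n(\gamma_n)=\pm2^{2n}(2^{2n-1}-1)\frac{B_{2n}}{2n}\,ph(\gamma_n).
\end{equation}
Here $ph(\gamma_n)=ch(\gamma_n\otimes\C)$ is $1$ or $2$ times a generator of $H^{4n}(S^{4n};\Z)$.

\subsection{The positive case}

The next lemma is a consequence of the work of Novikov and Sullivan.

\begin{lemma}\label{lem:retract}
Under condition (2) of Theorem \ref{thm:novikov}, the localization map $BSO\to BSO_R$ factors through $BSTOP$ up to homotopy.
\end{lemma}

\begin{proof}
For $p=0$ this holds because $TOP/O$ has finite homotopy groups \cite{KS}.

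Let $p$ be odd. Oriented topological bundles have a natural Thom class $\Delta$ in $KO[1/2]$-theory, whose Pontryagin character is $L^{-1}$ times the ordinary Thom class. This is Sullivan's orientation; see \cite[Chapter 6]{Su} and \cite[Chapter 5]{MM}, and recall that $BSPL$ and $BSTOP$ agree away from $2$ \cite{KS}.

Let $g$ be a primitive root modulo $p^2$, and define $\theta$ by $\psi^g\Delta=\theta\Delta$, using the stable Adams operation on $KO_{(p)}$. Then $\theta-1$ is a map $BSTOP\to BSO_R$. On $S^{4n}$ we have $ph(\theta-1)=-(g^{2n}-1)L_n$. By \eqref{eq:L}, the composite $BSO\to BSTOP\to BSO_R$ acts on $\pi_{4n}$ as multiplication by
\[
\pm2^{2n}(2^{2n-1}-1)(g^{2n}-1)\frac{B_{2n}}{2n}.
\]
We claim that this is a unit of $R$. The factor $2^{2n-1}-1$ is a unit because $2$ has even order modulo $p$. If $p-1$ divides $2n$, the von Staudt--Clausen theorem gives $v_p(B_{2n}/2n)=-1-v_p(2n)$, while $v_p(g^{2n}-1)=1+v_p(2n)$. Otherwise $g^{2n}-1$ is a unit, and so is $B_{2n}/2n$, by Kummer's congruences and the regularity of $p$.

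The other homotopy groups of $BSO_R$ vanish. So the composite induces a self-equivalence of $BSO_R$, and we compose $\theta-1$ with its inverse.
\end{proof}

\begin{proof}[Proof that (2) implies (1)]
Let $\phi:X\to X'$ be a homeomorphism. It preserves $w_1$. Hence it preserves the line bundle $\det TX$, and the class $c_1(TX\otimes\C)=c_1(\det TX\otimes\C)$. It also preserves the tangent microbundle, and therefore the class of $TX-\det TX$ in $[X,BSTOP]$. By Lemma \ref{lem:retract}, it preserves the class of $TX-\det TX$ in $[X,BSO_R]$. Complexifying and applying Lemma \ref{lem:depend} gives $q_X\simeq q_{X'}\circ\phi$.
\end{proof}

\subsection{The negative case}

Suppose that $p$ is an odd prime and (2) fails. Then there is an $n$ with
\[
4\le2n\le p-3,\qquad v_p\big((2^{2n-1}-1)B_{2n}\big)>0 .
\]
If $p$ is irregular, this is the definition of irregularity. If $2$ has odd order $e$, then $p\geq7$ and $3\le e\le(p-1)/2$, and we take $2n=e+1$.

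The image of $\gamma_n$ in $\pi_{4n}BTOP$ is divisible by $p$. This is Milnor's observation \cite[\S8]{Mi}, and in our range it can be seen as follows. The positive stable stems have no $p$-torsion below degree $2p-3$. So
\[
\pi_{4n}(BTOP)_{(p)}\cong\pi_{4n}(G/TOP)_{(p)}\cong\Z_{(p)},
\]
and a generator has $L_n=\pm8$ \cite{KS,MM}. On the other hand, $L_n(\gamma_n)$ is divisible by $p$, by \eqref{eq:L}.

Let $C=S^{4n-1}\cup_pe^{4n}$, and let $\nu:C\to S^{4n}$ be the pinch map. By the Puppe sequence, a map $S^{4n}\to Z$ becomes null-homotopic on $C$ exactly when its class in $\pi_{4n}Z$ is divisible by $p$. This has two consequences for $\xi=\nu^*\gamma_n$.
\begin{itemize}
\item The bundle $\xi$ is stably trivial as a topological bundle. If we represent it with sufficiently large rank $s$, it is trivial as an $\mathbb R^s$-bundle.
\item For $r\ge2n$, the map $C\to BU(r)\xrightarrow{c}\bS$ given by $\xi\otimes\C$ is not null-homotopic. Indeed, $\gamma_n\otimes\C$ is $\pm g_{2n}$ or $\pm2g_{2n}$, and $p>2n-2$. So \eqref{eq:detect} shows that its image under $c$ is not divisible by $p$.
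\end{itemize}

Embed $C$ in a Euclidean space, and let $Y$ be the double of a regular neighbourhood. This is a closed stably parallelizable manifold, with maps $i:C\to Y$ and $\rho:Y\to C$ such that $\rho i\simeq id$. Put
\[
X_0=Y\times S^s,\qquad X_1=S(\rho^*\xi\oplus\mathbb R).
\]
These are the fibrewise one-point compactifications of the trivial bundle and of $\rho^*\xi$. So they are homeomorphic closed smooth manifolds, of some dimension $r>4n$.

The manifold $X_0$ is stably parallelizable. Hence $TX_0\otimes\C$ is trivial, and $q_{X_0}$ is null-homotopic. Now pull $TX_1$ back to $C$, by $i$ followed by the section at infinity. The result is stably isomorphic to $\xi$. So $q_{X_1}$ is not null-homotopic. Thus (1) fails, and the proof of Theorem \ref{thm:novikov} is complete. \qed

\appendix

\section{Spheres in the $A_\infty$ nerve}\label{app}

Let $\mathcal H$ be a strictly unital $A_\infty$ category. The mapping spaces of $N\mathcal H$ are the Dold--Kan spaces of the truncated morphism complexes \cite{Fa}, \cite[\S1.3.1]{Lu}. Hence
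\[
\pi_{n-1}((N\mathcal H)^\simeq,X)\cong H^{2-n}\hom(X,X)\qquad(n\ge3),
\]
and $\pi_1$ is the group of units of $H^0\hom(X,X)$.

A map $x:\partial\Delta^n\to N\mathcal H$ consists of objects $X_0,\dots,X_n$, and of morphisms $x_I$ for the proper subsets $I\subset[n]$ with at least two elements. An extension to $\Delta^n$ is a primitive of the cocycle
\[
o(x)=\sum_{0<i<n}\pm x_{[n]\setminus\{i\}}+\sum_{s\ge2}\ \sum_{I_1,\dots,I_s}\pm\mu^s(x_{I_1},\dots,x_{I_s})\in\hom(X_0,X_n).
\]
The inner sum is over the decompositions of $[n]$ into consecutive intervals, with adjacent intervals sharing an endpoint.

\begin{lemma}\label{lem:nerve}
Let $n\ge3$, and suppose that $x$ maps into $(N\mathcal H)^\simeq$. Use $x_{\{0,n\}}$ to identify $X_0$ with $X_n$. Then the class of $x$ in $\pi_{n-1}$ is $\pm[o(x)]$, with a sign depending only on $n$.
\end{lemma}

\begin{proof}
Let $G$ be a strictly unital $A_\infty$ functor. The functor equations show that $o(G_*x)$ and $G^1(o(x))$ differ by a coboundary. So we may replace $\mathcal H$ by its dg envelope.

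For a dg category, $N\mathcal H$ receives a trivial Kan fibration from the coherent nerve of the associated simplicial category \cite[\S2.5.9]{Ke}. Lift $x$ to that nerve. The lift is a simplicial functor on $\mathfrak C[\partial\Delta^n]$, whose mapping space from $0$ to $n$ is the boundary of the cube $(\Delta^1)^{n-1}$. The resulting $(n-2)$-sphere in $Map(X_0,X_n)$ is the looping of $x$. Under the Dold--Kan correspondence, its class is the image of the fundamental cycle of this boundary. By the definition of the comparison map, that image is $\pm o(x)$.
\end{proof}

\end{document}
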